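\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\evord}{\dashrightarrow}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\en}{\mathsf{en}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\move}{\rightsquigarrow}

\title{A Short Proof of the B\"uchi-Elgot-Trakhtenbrot Theorem\\ for Higher-Dimensional Automata}
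\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amrane, Bazille, Clement, Fahrenberg, Fortin and Ziemia\'nski have characterised the languages of finite higher-dimensional automata (HDAs) in monadic second-order logic.
Their proof rests on the Kleene theorem for HDAs.
We give an elementary proof of their full result, including effectivity, which relies only on the classical theorem for words.
Its core is a direct construction that turns a finite automaton over starters and terminators into a finite HDA for the subsumption closure of its language.
\end{abstract}

\section{Introduction}

Over finite words, finite automata and monadic second-order logic (MSO) describe the same languages.
This theorem of B\"uchi \cite{Buchi}, Elgot \cite{Elgot} and Trakhtenbrot \cite{Trakh} has become a benchmark for other kinds of automata, among them models of concurrency, whose executions are partial orders.

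\emph{Higher-dimensional automata} (\emph{HDAs}) \cite{Pratt,Glabbeek} are one such model.
They are built from cubes, and $n$ events may run together inside a cube of dimension $n$.
An execution assigns an interval of time to each event and is recorded as an \emph{interval pomset with interfaces}, or \emph{ipomset} \cite{Lang}.
Since every cube comes with all its faces, an accepted execution remains accepted when its intervals are shortened: languages of HDAs are closed under \emph{subsumption}.

Amrane et al.\ \cite{BET}, building on \cite{DLT}, proved that the language of a finite HDA is MSO-definable and that, conversely, the models of an MSO sentence of width at most $k$ generate under subsumption the language of a finite HDA.
For the first statement they translate MSO over words into MSO over ipomsets, using the uniqueness of sparse step decompositions.
For the second they pass from a sentence to a word automaton and then to a rational expression, to which they apply the Kleene theorem for HDAs \cite{Kleene}.
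Most of the difficulty lies in that theorem, whose proof develops HDAs with interfaces, cylinders and (co)fibrations.

Here we prove both statements using no result about HDAs.
The main step replaces the detour through rational expressions by one construction.
Given a word automaton which starts and terminates events, we let each event wait for a while after it has been started, and finish some time before it is terminated.
A cell of our HDA is then a cube all of whose faces are labelled by states of this relaxed automaton.
Face maps are restrictions, so the precubical identities hold automatically, and each inclusion of languages has a short direct proof.

Other known ways of producing HDAs do not by themselves give the second statement.
The Myhill-Nerode theorem \cite{MN} and the algebraic characterisation of \cite{ELZ} apply to languages which are already closed under subsumption.
The simple Kleene theorem of \cite{Variants} concerns partial HDAs, in which faces may be missing.
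The translation of word automata into HDAs by a colimit in \cite{RAMICS} yields one inclusion of languages.

Several of our ingredients have precedents.
Labelling the faces of a cube is the usual recipe for a nerve or right adjoint; see \cite{CM} for the right adjoint from relational presheaves to presheaves.
The cells in \cite{MN} likewise remember information about their faces.
What we call cuts are the cells of the track objects of \cite{Lang}.
Our translation of formulas into word automata is that of \cite{DLT,BET} in condensed form, and the idea of describing an alternating path in MSO by comparing starting times comes from the same papers.
What is new, to our knowledge, is the construction of Section~\ref{se:closure} and the resulting proof.

We proceed as follows.
Sections~\ref{se:ipomsets} and~\ref{se:hda} fix the definitions of ipomsets and automata.
Section~\ref{se:closure} constructs an HDA for a subsumption closure.
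Section~\ref{se:mso} gives the translations from and to logic and concludes with the main result, Theorem~\ref{th:main}.

\section{Pomsets with Interfaces}
\label{se:ipomsets}

In this section we recall ipomsets and describe their step decompositions in terms of sets of active events.
Throughout, $\Sigma$ is a finite alphabet.

\begin{definition}
An \emph{ipomset} $(P,<,\evord,S,T,\lambda)$ is a finite set $P$ of \emph{events} with a labelling $\lambda:P\to\Sigma$, a strict partial order $<$ (\emph{precedence}), an acyclic relation $\evord$ (\emph{event order}), a set $S$ of $<$-minimal events (\emph{sources}) and a set $T$ of $<$-maximal events (\emph{targets}).
Any two distinct events $u,v$ satisfy exactly one of $u<v$, $v<u$, $u\evord v$ and $v\evord u$.
We always require $<$ to be an \emph{interval order} \cite{Fishburn}: events can be assigned closed real intervals so that $u<v$ iff the interval of $u$ lies entirely to the left of that of $v$.
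\end{definition}

Isomorphic ipomsets are identified.
The \emph{width} of $P$ is the largest size of a $<$-antichain, and $L_{\le k}$ denotes the set of members of $L$ of width at most $k$.

\begin{definition}
We say that $Q$ \emph{subsumes} $P$, written $P\sqsubseteq Q$, if their events can be identified so that labels, sources and targets agree, $u<_Qv$ implies $u<_Pv$, and $u\evord_Pv$ implies $u\evord_Qv$.
For a set $L$ of ipomsets, $L\down=\{P\mid P\sqsubseteq Q\text{ for some }Q\in L\}$.
\end{definition}

A \emph{conclist} is a finite $\Sigma$-labelled set totally ordered by $\evord$.
Every antichain of an ipomset is a conclist.
There is at most one isomorphism between two conclists, so isomorphic conclists may be identified together with their elements.
A \emph{step} $\step UV$ is a pair of conclists one of which is a sub-conclist of the other, taken up to isomorphism of such pairs.
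It is a \emph{starter} if $U\subseteq V$, a \emph{terminator} if $U\supseteq V$, and an \emph{identity} if $U=V$.

\begin{definition}
A \emph{schedule} of an ipomset $P$ is a sequence $S=U_0,U_1,\dots,U_n=T$ of subsets of $P$, with $n\ge0$, such that
\begin{itemize}
\item $U_{i-1}\subseteq U_i$ or $U_{i-1}\supseteq U_i$ for $1\le i\le n$;
\item for each event $u$, the set $\{i\mid u\in U_i\}$ is a non-empty interval $[\st(u),\en(u)]$;
\item $u<v$ iff $\en(u)<\st(v)$.
\end{itemize}
\end{definition}

Every ipomset has a schedule: choose an interval representation with pairwise distinct endpoints, extend the sources to $-\infty$ and the targets to $+\infty$, and list the sets of events which are active between consecutive endpoints.
Each $U_i$ is an antichain, and each antichain lies in some $U_i$ because pairwise intersecting intervals have a common point.
So the width of $P$ is $\max_i|U_i|$.

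Conversely, take steps $\step{U_0}{U_1},\dots,\step{U_{n-1}}{U_n}$ and give a fresh name to each event that is started.
Then $U_0,\dots,U_n$ is a schedule of a unique ipomset whose labels and event order are those of the $U_i$.
(Acyclicity holds since the new events of each starter can be inserted into a total order on the earlier ones.)
This ipomset is the \emph{gluing} of the steps in the sense of \cite{Lang,BET}: appending a step to a gluing puts the new events, if any, above exactly those events which are no longer active, and updates the targets.
Inserting or deleting identity steps does not change it.

\section{Higher-Dimensional Automata and ST-Automata}
\label{se:hda}

We use ST-automata \cite{RAMICS,Variants} as a common setting for all automata in this paper.

\begin{definition}
An \emph{ST-automaton} $\cA$ has a set of states, some of them initial and some final, a conclist $\ev(q)$ for each state $q$, called its \emph{type}, and a set of transitions $(q,\step UV,q')$ with $\ev(q)=U$ and $\ev(q')=V$.
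\end{definition}

The types along a path form a schedule, as explained above, and its ipomset is the \emph{label} of the path.
The language $\Lang(\cA)$ consists of the labels of \emph{accepting} paths, those from an initial to a final state.

\begin{definition}
An \emph{HDA} $\cH$ has a set of \emph{cells}, each with a conclist as its type, sets $\bot$ and $\top$ of initial and final cells, and \emph{face maps}.
Writing $\cH[U]$ for the set of cells of type $U$, these are maps $\delta^0_A,\delta^1_A:\cH[U]\to\cH[U\setminus A]$, for $A\subseteq U$, such that for disjoint $A,B$ and $\nu\in\{0,1\}$,
\begin{equation}
\label{eq:precubical}
\delta^\nu_\emptyset=\mathrm{id},\qquad
\delta^\nu_A\delta^\nu_B=\delta^\nu_{A\cup B},\qquad
\delta^0_A\delta^1_B=\delta^1_B\delta^0_A.
\end{equation}
\end{definition}

These \emph{precubical identities} spell out the usual definition as a presheaf \cite{Kleene,Variants}.
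The paths and the language of $\cH$ are those of the ST-automaton whose states are the cells and whose transitions are
\[
(\delta^0_Ax,\step{U\setminus A}{U},x)
\quad\text{and}\quad
(x,\step{U}{U\setminus A},\delta^1_Ax),
\qquad x\in\cH[U],\ A\subseteq U.
\]
A set of ipomsets is \emph{regular} if it is the language of a finite HDA.

\section{From ST-Automata to HDAs}
\label{se:closure}

Fix a finite ST-automaton $\cA$.
In this section we build a finite ST-automaton $\cB$ and a finite HDA $\cH$, and show that
\[
\Lang(\cA)\down\subseteq\Lang(\cH)\subseteq\Lang(\cB)\subseteq\Lang(\cA)\down.
\]

\subsection{Marking events}

A \emph{marking} of a set $E$ is a map $g:E\to\{0,\half,1\}$; the three marks mean \emph{waiting}, \emph{running} and \emph{finished}.
We put $\ev(g)=g^{-1}(\half)$, and we write $\half$ also for a constant marking with this value.
A \emph{move} $g\move g'$ either raises some marks from $0$ to $\half$, or raises some marks from $\half$ to $1$; it may also change nothing.
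When $\ev(g)$ and $\ev(g')$ are conclists, the \emph{step of the move} is $\step{\ev(g)}{\ev(g')}$.

\begin{definition}
The states of $\cB$ are the pairs $(q,g)$ of a state $q$ of $\cA$ and a marking $g$ of $\ev(q)$.
The type of $(q,g)$ is $\ev(g)$.
It is initial (final) if $q$ is initial (final) and $g=\half$.
There are two kinds of transitions:
\begin{itemize}
\item a \emph{visible} transition from $(q,g)$ to $(q,g')$ for every move $g\move g'$, labelled by the step of the move;
\item a \emph{silent} transition from $(q,g)$ to $(q',g')$ whenever $\cA$ has a transition $(q,\step V{V'},q')$ such that $g=g'$ on $V\cap V'$, $g=1$ on $V\setminus V'$, and $g'=0$ on $V'\setminus V$.
It is labelled by the identity on $\ev(g)=\ev(g')$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{le:B}
$\Lang(\cB)\subseteq\Lang(\cA)\down$.
\end{lemma}

\begin{proof}
Let $(q_0,g_0),\dots,(q_m,g_m)$ be an accepting path with label $P$.
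Apart from a repetition at each visible transition, the $q_i$ form an accepting path of $\cA$.
Hence their types $V_0,\dots,V_m$ form a schedule of some $Q\in\Lang(\cA)$.
Put $U_i=\ev(g_i)\subseteq V_i$, so that $U_0=V_0$ and $U_m=V_m$.

Follow an event $u$ of $Q$ through the indices $i$ with $u\in V_i$.
Its first mark is at most $\half$, its last mark is at least $\half$, and its mark never decreases or jumps from $0$ to $1$.
So $u\in U_i$ for a non-empty interval of indices.
As the steps $\step{U_{i-1}}{U_i}$ are those of the given path, $U_0,\dots,U_m$ is a schedule of $P$, with the same events, labels, sources and targets as $Q$.
The interval of each event in this schedule lies within its interval in $V_0,\dots,V_m$, so $u<_Qv$ implies $u<_Pv$.
If $u\evord_Pv$, then $u$ and $v$ occur in this order in some $U_i\subseteq V_i$, so $u\evord_Qv$.
Thus $P\sqsubseteq Q$.
\end{proof}

\subsection{Labelling cubes}

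Because of the silent transitions, a state of $\cB$ has no canonical faces.
We therefore let a cell choose states for all its faces at once; the faces of the cube on a conclist $U$ are just the markings of $U$.
For states $s,s'$ of $\cB$ and a step $D$, write $s\overset{D}{\Longrightarrow}s'$ if $s'$ can be reached from $s$ by zero or more silent transitions followed by one visible transition labelled $D$.

\begin{definition}
A cell of $\cH$ of type $U$ is a map $x$ from the markings of $U$ to the states of $\cB$ such that each $x(g)$ has type $\ev(g)$ and
\begin{equation}
\label{eq:cell}
x(g)\overset{D}{\Longrightarrow}x(g')\qquad\text{for every move $g\move g'$, where $D$ is its step.}
\end{equation}
For $A\subseteq U$ and a marking $g$ of $U\setminus A$, let $(\delta^\nu_Ax)(g)$ be the value of $x$ at the marking which extends $g$ by $\nu$ on $A$.
The cell $x$ is initial if $x(\half)$ is initial.
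It is final if a final state can be reached from $x(\half)$ by zero or more silent transitions.
\end{definition}

Extending markings by $0$ or by $1$ preserves their running events and the moves between them, so faces of cells are cells.
The two sides of each identity in \eqref{eq:precubical} extend markings in the same way.
Hence $\cH$ is an HDA.
It is finite because the type of $x$ is the type of the state $x(\half)$, and it can be computed because its definition involves only reachability in $\cB$.

\begin{lemma}
\label{le:sound}
$\Lang(\cH)\subseteq\Lang(\cB)$.
\end{lemma}

\begin{proof}
Let $x\in\cH[U]$ and $A\subseteq U$, and let $g_\nu$ be $\nu$ on $A$ and $\half$ on $U\setminus A$.
Then $(\delta^\nu_Ax)(\half)=x(g_\nu)$, and the moves $g_0\move\half\move g_1$ have steps $\step{U\setminus A}U$ and $\step U{U\setminus A}$.
So by \eqref{eq:cell}, every transition $(y,D,y')$ of $\cH$ satisfies $y(\half)\overset{D}{\Longrightarrow}y'(\half)$.
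An accepting path of $\cH$ thus yields an accepting path of $\cB$ with the same steps, up to identities.
\end{proof}

\subsection{Accepting all refinements}

\begin{lemma}
\label{le:complete}
$\Lang(\cA)\down\subseteq\Lang(\cH)$.
\end{lemma}

\begin{proof}
Let $q_0,\dots,q_n$ be an accepting path of $\cA$ with label $Q$ and schedule $V_0,\dots,V_n$; the functions $\st$ and $\en$ refer to this schedule.
Call a marking $c$ of $Q$ a \emph{cut} if $u<_Qv$ implies $c(u)=1$ or $c(v)=0$.
Equivalently, $\ell(c)\le r(c)$, where
\[
\ell(c)=\max\{\st(v)\mid c(v)\ne0\},\qquad
r(c)=\min\{\en(u)\mid c(u)\ne1\},
\]
with $\max\emptyset=0$ and $\min\emptyset=n$.
We call $[\ell(c),r(c)]$ the \emph{window} of $c$.

\smallskip\noindent\emph{A state for each cut.}
Let $t$ be in the window of a cut $c$.
Then $c(u)=1$ whenever $\en(u)<t$, and $c(u)=0$ whenever $\st(u)>t$.
So $\ev(c)\subseteq V_t$, and $s_t(c)=(q_t,c|_{V_t})$ is a state of $\cB$ of type $\ev(c)$.
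If $t+1$ is also in the window, then $c=1$ on $V_t\setminus V_{t+1}$ and $c=0$ on $V_{t+1}\setminus V_t$, so there is a silent transition from $s_t(c)$ to $s_{t+1}(c)$.
Put $s(c)=s_{\ell(c)}(c)$.
We claim that
\begin{equation}
\label{eq:cuts}
s(c)\overset{D}{\Longrightarrow}s(c')\qquad\text{for every move $c\move c'$ between cuts, where $D$ is its step.}
\end{equation}
Indeed, $t=\ell(c')$ lies in the window of $c$: a move from $\half$ to $1$ has $\ell(c')=\ell(c)$, and a move from $0$ to $\half$ has $\ell(c)\le\ell(c')\le r(c')=r(c)$.
So silent transitions lead from $s(c)$ to $s_t(c)$.
As $V_t$ contains $\ev(c)$ and $\ev(c')$, a visible transition labelled $D$ leads on to $s_t(c')=s(c')$.

\smallskip\noindent\emph{A cell for each cut.}
For a cut $c$ and a marking $g$ of $\ev(c)$, let $c[g]$ equal $g$ on $\ev(c)$ and $c$ elsewhere.
This is again a cut, since the marks $0$ and $1$ of $c$ are kept.
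By \eqref{eq:cuts},
\[
x_c(g)=s(c[g])
\]
defines a cell $x_c$ of type $\ev(c)$, and $x_c(\half)=s(c)$.
By the definition of the face maps, $\delta^\nu_Ax_c$ is the cell of the cut obtained from $c$ by marking $A$ with $\nu$.
Hence every move $c\move c'$ between cuts gives a transition of $\cH$ from $x_c$ to $x_{c'}$ with the same step.

\smallskip\noindent\emph{A path for each refinement.}
Let $P\sqsubseteq Q$, on the same events, and let $U_0,\dots,U_m$ be a schedule of $P$.
Define $c_i(u)$ to be $0$, $\half$ or $1$ according as $i$ lies before, in or after the interval of $u$ in this schedule.
Each $c_i$ is a cut, because $u<_Qv$ implies $u<_Pv$.
We have $\ev(c_i)=U_i$, and $P$ and $Q$ induce the same event order on $U_i$.
So $c_0\move\dots\move c_m$ gives a path $x_{c_0},\dots,x_{c_m}$ with label $P$.

The cut $c_0$ is $\half$ on $U_0=V_0$ and $0$ elsewhere, so $\ell(c_0)=0$ and $s(c_0)=(q_0,\half)$ is initial.
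The cut $c_m$ is $\half$ on $U_m=V_n$ and $1$ elsewhere, so $r(c_m)=n$ and silent transitions lead from $s(c_m)$ to the final state $(q_n,\half)$.
The path is therefore accepting.
\end{proof}

\begin{example}
Let $Q$ have events $a,b,d$ with $b<d$, $a\evord b$ and $a\evord d$, accepted along the schedule $\emptyset,\{a,b\},\{a\},\{a,d\},\emptyset$.
Its refinement $a<b<d$ passes through the following cuts, with marks listed in the order $a,b,d$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
c & 000 & \half00 & 100 & 1\half0 & 110 & 11\half & 111\\ \hline
\text{window} & [0,1] & [1,1] & [1,1] & [1,1] & [1,3] & [3,3] & [3,4]\\
s(c) & (q_0,\emptyset) & (q_1,\half0) & (q_1,10) & (q_1,1\half) & (q_1,11) & (q_3,1\half) & (q_3,11)
\end{array}
\]
The event $a$ finishes before $b$ runs, but $\cA$ keeps it active until its last transition.
\end{example}

Lemmas~\ref{le:B}, \ref{le:sound} and~\ref{le:complete} together prove the following.

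\begin{theorem}
\label{th:closure}
From a finite ST-automaton $\cA$ one can compute a finite HDA with language $\Lang(\cA)\down$.
\end{theorem}

\begin{remark}
\label{re:closed}
We also recover the fact that regular languages are closed under subsumption \cite{Lang}.
Suppose that $\cA$ is itself an HDA, and send a state $(q,g)$ of $\cB$ to the cell $\delta^0_{g^{-1}(0)}\delta^1_{g^{-1}(1)}q$.
By \eqref{eq:precubical}, the two ends of a silent transition have the same image, and visible transitions are sent to transitions with the same step.
Initial and final states are preserved.
Hence $\Lang(\cA)\down=\Lang(\cB)\subseteq\Lang(\cA)$.
\end{remark}

\section{Monadic Second-Order Logic for HDAs}
\label{se:mso}

It remains to translate sentences into ST-automata, and HDAs into sentences.

\subsection{MSO}

MSO formulas over ipomsets have variables $u,v,\dots$ for events and $Z,\dots$ for sets of events.
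They are built with Boolean connectives and quantifiers from the atoms
\[
u<v,\qquad u\evord v,\qquad u\in Z,\qquad \mathsf s(u),\qquad \mathsf t(u),\qquad a(u)\quad(a\in\Sigma),
\]
where the last three say that $u$ is a source, is a target, or has label $a$.
Equality is expressible, since distinct events are related by $<$ or $\evord$.
We write $\Lang(\varphi)$ for the set of models of a sentence $\varphi$ and call such sets \emph{MSO-definable}.
MSO over words is defined in the same way, from the order on positions and one predicate for each letter.
The only external result we need is the following.

\begin{theorem}[\cite{Buchi,Elgot,Trakh}]
\label{th:words}
From an MSO sentence over words on a finite alphabet one can compute a finite automaton which accepts exactly its models.
\end{theorem}

\subsection{From MSO to ST-automata}

\begin{proposition}
\label{pr:toST}
From an MSO sentence $\varphi$ and $k\in\mathbb N$ one can compute a finite ST-automaton with language $\Lang(\varphi)_{\le k}$.
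\end{proposition}

\begin{proof}
Take as finite alphabet the steps between conclists of size at most $k$.
The \emph{code} of a schedule $U_0,\dots,U_n$ of an ipomset of width at most $k$ is the word
\[
\step{U_0}{U_0}\step{U_0}{U_1}\cdots\step{U_{n-1}}{U_n},
\]
with positions $0,\dots,n$.
A word is a code iff it begins with an identity and adjacent letters match, which is a first-order condition.

In a code, an \emph{occurrence} is a pair $(i,j)$ with $1\le j\le|U_i|$; it stands for the $j$-th event of $U_i$.
We represent a set of occurrences by $k$ sets of positions, one for each $j$.
The letter at position $i$ determines $|U_i|$ and the labels of the occurrences at $i$.
It also determines which occurrences at $i-1$ and $i$ stand for the same event; call these \emph{linked}.
Since each event occupies an interval of positions, events correspond to the minimal non-empty sets of occurrences closed under links, and sets of events to arbitrary sets closed under links.
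Both properties are expressible in MSO.

Let the event variables and set variables of $\varphi$ range over these two kinds of sets, and replace the atoms as follows:
\begin{itemize}
\item $u\in Z$ by inclusion;
\item $u<v$ by ``every position of $u$ precedes every position of $v$'';
\item $u\evord v$ by ``$(i,j)\in u$ and $(i,j')\in v$ for some $i$ and some $j<j'$'';
\item $\mathsf s(u)$, $\mathsf t(u)$ and $a(u)$ by ``some occurrence in $u$ is at the first position'', ``is at the last position'' and ``has label $a$'', respectively.
\end{itemize}
We obtain a sentence over words defining the codes of the schedules of members of $\Lang(\varphi)_{\le k}$.
Theorem~\ref{th:words} gives a finite automaton for these codes.

To make it an ST-automaton, take as states all pairs $(p,U)$ of a state and a conclist of size at most $k$.
The pair has type $U$ and is initial or final when $p$ is.
Each transition $(p,\step UV,p')$ becomes a transition from $(p,U)$ to $(p',V)$ with the same step.
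The accepting paths read exactly the codes above, so their labels form $\Lang(\varphi)_{\le k}$.
\end{proof}

\subsection{From HDAs to MSO}

Call a schedule \emph{reduced} if it has the form
\[
S=N_0\subseteq M_1\supsetneq N_1\subsetneq M_2\supsetneq\dots\subsetneq M_m\supseteq N_m=T,\qquad m\ge1,
\]
where all inclusions but the first and last are strict.
The $M_i$ are its \emph{peaks}.
They determine the schedule, as $N_i=M_i\cap M_{i+1}$ for $0<i<m$.

Any schedule can be reduced without changing its ipomset: merge adjacent starters and merge adjacent terminators as long as possible, and then add identities at the two ends as needed.
By \eqref{eq:precubical}, the same operations can be performed on a path in an HDA without changing its endpoints.
So an ipomset accepted by an HDA is accepted along a reduced schedule.

The next lemma shows that peaks are first-order definable.
Put
\[
u\prec v\ :\Longleftrightarrow\ \exists z\,(z<v\wedge\neg\,z<u),
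\qquad
M(u)=\{z\mid\neg\,z<u\wedge\neg\,u\prec z\}.
\]

\begin{lemma}
\label{le:peaks}
Let $M_1,\dots,M_m$ be the peaks of a reduced schedule of a non-empty ipomset $P$, and let $\beta(u)$ be the least $i$ with $u\in M_i$.
Then $\beta$ maps $P$ onto $\{1,\dots,m\}$, we have $u\prec v$ iff $\beta(u)<\beta(v)$, and $M(u)=M_{\beta(u)}$.
In particular, $P$ has only one reduced schedule.
\end{lemma}

\begin{proof}
Let $\varepsilon(u)$ be the greatest $i$ with $u\in M_i$.
Every $N_i$ is contained in a peak, so $u<v$ iff $\varepsilon(u)<\beta(v)$.
The strict inclusions show that $\beta$ takes every value $i>1$ and $\varepsilon$ takes every value $i<m$.
Also $M_1\ne\emptyset$, since either $M_1=P$ or $M_1\supsetneq N_1$, so $\beta$ takes the value $1$.

Now $u\prec v$ says that $\beta(u)\le\varepsilon(z)<\beta(v)$ for some $z$.
This implies $\beta(u)<\beta(v)$; conversely, if $\beta(u)<\beta(v)$, choose $z$ with $\varepsilon(z)=\beta(u)$.
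Finally, $z\in M(u)$ says that $\beta(z)\le\beta(u)\le\varepsilon(z)$, that is, $z\in M_{\beta(u)}$.
\end{proof}

\begin{proposition}
\label{pr:toMSO}
From a finite HDA $\cH$ one can compute an MSO sentence defining $\Lang(\cH)$.
\end{proposition}

\begin{proof}
Let $P$ be non-empty, with $\beta$ and $m$ as in Lemma~\ref{le:peaks}.
A path along the reduced schedule of $P$ is determined by its cells at the peaks, because the other cells are faces of these.
Store the cell at the $i$-th peak on all events $u$ with $\beta(u)=i$.
We see that $P\in\Lang(\cH)$ iff there is a map $\rho$ from events to cells such that for all events $u,v$:
\begin{enumerate}
\item $\rho(u)$ has type $M(u)$;
\item if $\beta(v)-\beta(u)\in\{0,1\}$, then $\delta^1_{M(u)\setminus M(v)}\rho(u)=\delta^0_{M(v)\setminus M(u)}\rho(v)$;
\item if $\beta(u)=1$, then $\delta^0_{M(u)\setminus S}\,\rho(u)\in\bot$;
\item if $\beta(u)=m$, then $\delta^1_{M(u)\setminus T}\,\rho(u)\in\top$.
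\end{enumerate}
(For $\beta(u)=\beta(v)$, the second condition says that $\rho(u)=\rho(v)$.)

The sentence guesses $\rho$ as a partition of the events, with one set for each cell.
The premises on $\beta$ are first-order in $\prec$, by Lemma~\ref{le:peaks}.
For a fixed conclist $U$ and $A\subseteq U$, the statement ``$M(u)$ is isomorphic to $U$, with $M(u)\setminus M(v)$ corresponding to $A$'' is first-order: list the $|U|$ elements of $M(u)$ in event order, and test their labels and their membership in $M(v)$.
The same holds with $S$ or $T$ in place of $M(v)$.
The first condition and the conclusions of the other three are finite disjunctions, over cells and subsets of their types, of such statements combined with tests of $\rho(u)$ and $\rho(v)$.

This defines the non-empty members of $\Lang(\cH)$.
The empty ipomset is accepted iff some cell of empty type lies in $\bot\cap\top$, and we include or exclude it accordingly.
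\end{proof}

\subsection{The B\"uchi-Elgot-Trakhtenbrot theorem}

We arrive at the main theorem of \cite{BET}.

\begin{theorem}
\label{th:main}
The following hold for every set $L$ of ipomsets, with effective translations between sentences and HDAs.
\begin{enumerate}
\item Whenever $L$ is MSO-definable and $k\in\mathbb N$, the set $L_{\le k}\down$ is regular.
\item Whenever $L$ is regular, it is MSO-definable.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first item, apply Theorem~\ref{th:closure} to the ST-automaton of Proposition~\ref{pr:toST}.
The second item is Proposition~\ref{pr:toMSO}.
\end{proof}

\begin{corollary}
The regular languages are exactly the MSO-definable sets of ipomsets which have bounded width and are closed under subsumption.
\end{corollary}

\begin{proof}
Such a set $L$ equals $L_{\le k}\down$ for some $k$ and is therefore regular.
Conversely, the language of a finite HDA is MSO-definable by Theorem~\ref{th:main}, its width is bounded by the largest size of a type, and it is closed under subsumption by Remark~\ref{re:closed}.
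\end{proof}

\section{Conclusion}

We have derived the logical characterisation of HDA languages from the theorem for words by elementary means.
The part specific to higher dimensions is Theorem~\ref{th:closure}, whose proof comes down to one observation: every cut of an accepted ipomset has a window of times on the accepting path, and the beginning of this window determines a state compatibly with all moves.

The construction has two further consequences.
First, if $\cA$ has $N$ states with types of size at most $k$, then $\cH$ has at most $(3^kN)^{3^k}$ cells of each type, so its size is polynomial in $N$ for fixed $k$.
Second, it gives the difficult implication of the Kleene theorem \cite{Kleene} for expressions built from discrete ipomsets by union, gluing and Kleene plus.
The textbook constructions, with identity transitions between states of equal type, turn such an expression into an ST-automaton.
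Since gluing is monotone for $\sqsubseteq$, it suffices to take the subsumption closure once at the end.
We have not tried to optimise the exponent $3^k$, and we leave open how small it can be made.

\end{document}
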